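# The least singular value under large shifts and heavy tails

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to logarithmic factors and an exponentially small term, the worst-case lower tail of the least singular value of a matrix of polynomial norm perturbed by discrete noise. This gives the optimal exponents in the Tao–Vu smoothed analysis theorem. We also prove the Rudelson–Vershynin estimate when $\mathbb E\|A\|_{HS}^2\le n^3/\log^Cn$, in place of $O(n^2)$; the exponent $3$ is optimal. The same estimate holds for entries with only a moment of order $1+\varepsilon$.

## 1. Introduction

### Known results

Let $s_n(A)$ be the least singular value of a real $n\times n$ matrix. Rudelson and Vershynin [RV] proved, for i.i.d. centred subgaussian entries of variance one, that
$$\mathbb P(s_n(A)\le\eta)\le C\sqrt n\,\eta+2e^{-cn}\qquad(\eta\ge0).\tag{RV}$$
Rebrova and Tikhomirov [RT] needed only finite variance. Livshyts [L] proved (RV) for independent anti-concentrated entries with i.i.d. rows and $\mathbb E\|A\|_{HS}^2=O(n^2)$. She left open whether it should hold for i.i.d. entries with finite mean and infinite variance. Livshyts, Tikhomirov and Vershynin [LTV] removed the assumption of i.i.d. rows.

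In smoothed analysis, $A=M+N$ with $M$ fixed and $N$ an i.i.d. noise matrix. For Gaussian noise [SST] and for a class of continuous noises [T], (RV) holds for every $M$. For discrete noise it does not.

For subgaussian noise and $\|M\|\le n^\gamma$, Tao and Vu [TV] proved
$$\mathbb P\big(s_n(M+N)\le n^{-(2a+1)\gamma}\big)\le n^{-a+o(1)}.$$
Dong [D] improved this for $1/2<\gamma<1$. Jain [J] reached probabilities $\exp(-n^c)$ with weaker exponents.

Jain, Sah and Sawhney [JSS] proved (RV) when a positive proportion of the singular values of $M$ are $O(\sqrt n)$. For lazy sign noise and $M=\operatorname{diag}(L,\dots,L,0)$, they showed
$$\mathbb P\big(s_n(M+N)\le C_j(\sqrt n/L)^j\big)\ge c_jn^{-j(j-1)/4}.$$
They predicted that this is sharp for that matrix. The optimal Tao–Vu exponent was thus known only to lie between the orders $\gamma\sqrt a$ and $\gamma a$.

### New results

We assume that the entries $a_{ij}$ are independent and that, for independent copies $a'_{ij}$,
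$$\mathbb P(1\le|a_{ij}-a'_{ij}|\le K)\ge b>0.\tag{H}$$
This condition is invariant under shifts, and every nondegenerate law satisfies it after scaling. Define
$$\Delta_L(B)=\det(I+B^TB/L^2)^{1/2},\qquad 
\Theta_L(\eta)=\max_{j\ge1}\ n^{-j(j-1)/4}\min\{1,\eta(L/\sqrt n)^j\}.$$

**Theorem 1.** There are $c,C>0$, depending only on $b,K,\gamma$, such that under (H), for $n\ge2$, $\sqrt n\le L\le n^\gamma$ and $\eta\ge0$,
$$\mathbb P\big(s_n(A)\le\eta,\ \Delta_L(A)\le e^{cn}\big)\le C\sqrt n\,\eta+(\log n)^C\Theta_L(\eta)+2e^{-cn}.\tag{1}$$

The determinant condition follows from weak moment assumptions.

**Corollary 2.** Let $A=M+N$ satisfy (H), with $M$ fixed and $\sqrt n\le L\le n^\gamma$. Suppose $\|M\|_{HS}\le L\sqrt n$ and $\sum_{i,j}\mathbb E|N_{ij}|^\alpha\le nL^\alpha$ for some $\alpha\in(0,2]$. Then $\mathbb P(s_n(A)\le\eta)$ is at most the right side of (1), with constants depending also on $\alpha$.

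**Theorem 3 (sharp smoothed analysis).** Let $N$ have independent uniform $\pm1$ entries. For large $n$, $n\le L\le n^\gamma$ and $\eta\ge e^{-cn}$,
$$c\,\Theta_L(\eta)\le\sup_{\|M\|\le L}\mathbb P(s_n(M+N)\le\eta)\le(\log n)^C\Theta_L(\eta).$$

Consequently, for $\gamma\ge1$ and $a>0$, the bound $\mathbb P(s_n(M+N)\le n^{-\beta})\le n^{-a+o(1)}$ holds uniformly over $\|M\|\le n^\gamma$ if and only if
$$\beta\ \ge\max_{j\ge1:\ j(j-1)<4a}\Big[a+j\big(\gamma-\tfrac12\big)-\tfrac{j(j-1)}4\Big].$$
For $a\ge1$ this threshold has order $a+\gamma\sqrt a$. Corollary 2 also confirms the prediction of [JSS] up to logarithms, and shows that no other shift of the same norm is worse.

**Theorem 4.** Assume (H). There is $C'=C'(b,K)$ such that (RV) holds if either

1. $\mathbb E\|A\|_{HS}^2\le n^3/(\log n)^{C'}$, or
2. $\mathbb E\big[|a_{ij}|\log^{C'}(2+|a_{ij}|)\big]\le K'$ for all $i,j$. In this case the constants in (RV) depend also on $K'$.

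For sign noise, (RV) therefore holds for every shift of norm at most $n/\log^Cn$. By Theorem 3 with $\eta=n/L^2$, it fails for some shift of norm at most $L$ whenever $L/n\to\infty$. So the exponent $3$ in part 1 is optimal.

Part 2 answers Livshyts's question up to a logarithm in the moment. With only a bounded first moment, Corollary 2 gives (RV) with an extra polylogarithmic factor. Note that (H) is slightly stronger than the anti-concentration assumption of [L, LTV], which has no upper cutoff $K$.

### Method

The least common denominator of [RV] records the first frequency $t$ at which $tv$ is close to the lattice. We record all such frequencies and group them into clusters, separated by multiplicative gaps larger than about $\sqrt n$. Each gap saves a factor of about $n^{n/2}$ in a net, and these savings multiply (§3).

After one long gap, a change of scale excludes all further structure up to exponential frequencies (§4). A trace inequality then gives the sharp factor $\sqrt n$ (§5). It replaces the usual exclusion of compressible vectors, which is not available here.

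## 2. Preliminaries

Constants depend only on $b,K,\gamma$, and $n$ is large. In proving Theorem 1 we may assume
$$e^{-c_1n}\le\eta\le\min(n^{-1/2},\sqrt n/L),$$
with $c_1$ chosen in §4. Larger $\eta$ are trivial. Smaller $\eta$ follow by monotonicity, since $\Theta_L(\eta)\le n^C\eta$.

Write $\mathcal E(B)=\{\Delta_L(B)\le e^{c_0n}\}$, with $c_0\le1$ chosen in §3. Deleting rows decreases $\Delta_L$, and $\Delta_L(A)=\Delta_L(A^T)$. For positive semidefinite $X,Y$ we have $\det(I+X+Y)\le\det(I+X)\det(I+Y)$. This and Hadamard's inequality give
$$\Delta_L(B+B')\le\Delta_{L/\sqrt2}(B)\Delta_{L/\sqrt2}(B'),\qquad \Delta_L(B)\le\prod_{i,j}(1+B_{ij}^2/L^2)^{1/2}.\tag{2}$$

On the event in (H), set $m_{ij}=(a_{ij}+a'_{ij})/2$ and $z_{ij}=|a_{ij}-a'_{ij}|$. Otherwise set $m_{ij}=a_{ij}$ and $z_{ij}=0$. We may then realize the entries of $A$ as $m_{ij}+\varepsilon_{ij}z_{ij}/2$, with independent uniform signs $\varepsilon_{ij}$.

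Let $X_i$ be the rows of $A$. In the spirit of [TV, LTV], define the deterministic functions
$$d_i(x)=\Big(\sum_j\mathbb E\operatorname{dist}(z_{ij}x_j,\mathbb Z)^2\Big)^{1/2}.$$
They are even and subadditive, and
$$b\sum_{j:\,|x_j|\le1/(2K)}x_j^2\le d_i(x)^2\le K^2|x|^2.\tag{3}$$
Write $\mathrm e(s)=\exp(2\pi\sqrt{-1}\,s)$. Since $|\cos\pi s|\le1-\operatorname{dist}(s,\mathbb Z)^2$,
$$\big|\mathbb E[\mathrm e(\langle X_i,x\rangle)\mid m,z]\big|=\Phi_i(x):=\prod_j|\cos\pi z_{ij}x_j|,\qquad\mathbb E\Phi_i(x)\le e^{-d_i(x)^2}.\tag{4}$$
We use Esseen's inequality in the form
$$\mathbb P(|Z|\le\delta)+\mathbb Ee^{-\pi Z^2/\delta^2}\le C\delta\int_{|t|\le1/\delta}|\mathbb E\,\mathrm e(tZ)|\,dt.\tag{5}$$

**Lemma 5.** There is $c_2\in(0,1/2]$ such that, for $Y\sim N(0,\Sigma)$ with $0\le\Sigma\le I$ and any $x$,
$$\mathbb Ee^{-d_i(x+Y)^2}\le C\exp\big(-c_2\operatorname{tr}\Sigma-c_2d_i(x)^2\big).$$

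*Proof.* Put $F=d_i(x+Y)$. A real Gaussian of variance $\sigma^2$ and any mean has expected squared distance to $\mathbb Z$ at least $c\min(1,\sigma^2)$. Hence $\mathbb EF^2\ge c\operatorname{tr}\Sigma$. Also $(\mathbb EF^2)^{1/2}\ge d_i(x)-K\sqrt{\operatorname{tr}\Sigma}$. Together these give $\mathbb EF^2\ge c(\operatorname{tr}\Sigma+d_i(x)^2)$. Since $F$ is a $K$-Lipschitz function of a standard Gaussian vector, Gaussian concentration gives $\mathbb Ee^{-F^2}\le Ce^{-c\mathbb EF^2}$. ∎

We have $e^{-2\pi^2X^T\Sigma X}=\mathbb E_Y\mathrm e(\langle X,Y\rangle)$. Taking $\Sigma$ to be a projection, (4) and Lemma 5 show that for any fixed subspace $H$ of codimension at least $j$,
$$\mathbb P(\operatorname{dist}(X_i,H)\le c\sqrt j)\le Ce^{-cj}.\tag{6}$$

**Lemma 6.** If $B$ consists of a fixed set of rows of $A$ and $e^{-\log^2n}\le\delta_0\le1$, then
$$\mathbb E\left(\frac{\det(nI+BB^T)}{\det(\delta_0^2I+BB^T)}\right)^{1/2}\le C^n.$$

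*Proof.* We first prove an overcrowding estimate, in the spirit of [N]. Let $\sigma_1\le\sigma_2\le\dots$ be the square roots of the eigenvalues of $BB^T$. Suppose $\sigma_{4j}\le cj/\sqrt n$, and consider the span of the first $4j$ eigenvectors.

Successively for $l=1,\dots,2j$, this span contains a unit vector that vanishes at $i_1,\dots,i_{l-1}$ and has a coordinate $i_l$ of size at least $\sqrt{2j/n}$. Thus $X_{i_l}$ lies within $c\sqrt j$ of the span of the rows of $B$ other than $i_1,\dots,i_l$. That span has codimension at least $l$.

For a fixed sequence of indices, reveal these rows last, in reverse order, and apply (6) for $l>j$. This gives
$$\mathbb P(\sigma_{4j}\le cj/\sqrt n)\le n^{2j}(Ce^{-cj})^j.$$
So, outside probability $e^{-cn^{3/2}}$, we have $\sigma_l\ge cl/\sqrt n$ for all $l\ge n^{3/4}$. The quantity in the lemma is then at most $e^{o(n)}\prod_{l\le n}(Cn/l)\le C^n$. It is always at most $e^{2n\log^2n}$, so the exceptional event is negligible. ∎

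## 3. Clusters of resonances

Set
$$r=\log^2n,\qquad k=\frac{\sqrt n}{\log^3n},\qquad h=\frac{\sqrt n}{\log^4n},\qquad T_*=\min(1/\eta,\ e^{\log^2n}).$$
An integer $t\in[1,T_*]$ is a *resonance* of a unit vector $v$ if $\min_id_i(tv)\le r$. By (3), $1$ is a resonance.

Cut the ordered list of resonances wherever the ratio of consecutive terms exceeds $k$. This produces *clusters* numbered $0,\dots,p$. Let $D_l$ and $E_l$ be the least and largest elements of cluster $l$, and put $D_{p+1}=\infty$. For $U>0$ define
$$\rho(U)=\prod_{l=1}^{p+1}\frac{E_{l-1}\wedge U}{D_l\wedge U},\qquad
\nu(U)=\prod_{l=1}^{p}\frac{E_l\wedge U}{D_l\wedge U},\qquad
g(U)=\#\{l:kE_l\le U\}.$$
Then
$$U\rho(U)=(E_0\wedge U)\nu(U),\qquad\rho(U)\le k^{-g(U)}.\tag{7}$$
The functions $\rho(U)$ and $\nu(U)/U$ are nonincreasing. The functions $\nu(U)$ and $U\rho(U)$ are nondecreasing.

**Lemma 7.** Let $1\le T\le T_*/4$ and $|x-v|\le r/(8KT)$. For each $i$, the set $S=\{|t|\le T:d_i(tx)\le r/4\}$ is covered by at most $4\cdot3^{g(T)}\nu(T)$ intervals of length $E_0\wedge T$. In particular, its measure is at most $4\cdot3^{g(T)}T\rho(T)$.

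*Proof.* If $s>0$ is a difference of two points of $S$, then $d_i(sv)\le3r/4$, so $\lceil s\rceil$ is a resonance. Hence, for $l\ge1$, the part of $S$ in an interval of length at most $D_l/2$ has diameter at most $E_{l-1}$.

Take $l$ with $D_l\le T<D_{l+1}$; then $l\le g(T)$. Quartering $[-T,T]$ covers $S$ by four intervals of length $E_l\wedge T$. If $l\ge1$, cover each of these by at most $3(E_l\wedge T)/D_l$ intervals of length $D_l/2$. Shrink these to length $E_{l-1}$, and repeat. ∎

In the rest of this section and in §4, $B$ is $A$ with one fixed row deleted. The next lemma is a Gaussian substitute for the random rounding of [L].

**Lemma 8.** Fix $x$ and $\delta,T>0$. Let $y\sim N(0,I/(4\pi T^2L^2))$ be independent of $B$. Then
$$\mathbb P\big(\mathcal E(B),\ \exists v:|v-x|\le\delta,\ |Bv|\le\eta\big)\le e^{c_0n+2\pi T^2(L^2\delta^2+\eta^2)}\,\mathbb Ee^{-\pi T^2|B(x+y)|^2}.$$

*Proof.* On this event, $|B(x+y)|^2\le2|B(x-v+y)|^2+2\eta^2$. For a real $Z\sim N(0,\sigma^2)$ and $a\ge0$,
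$$\mathbb Ee^{-a(Z+w)^2}\ge(1+2a\sigma^2)^{-1/2}e^{-w^2/(2\sigma^2)}.$$
Applying this in an eigenbasis of $B^TB$ gives
$$\mathbb E_ye^{-\pi T^2|B(x+y)|^2}\ge\Delta_L(B)^{-1}e^{-2\pi T^2(L^2\delta^2+\eta^2)}.$$
Now apply Markov's inequality. ∎

Let $\mathcal U$ be the set of numbers at most $LT_*/4$ of the form $kt$ or $L^t$, with $t$ a positive integer.

**Proposition 9.** If $c_0$ is small enough, the following holds on $\mathcal E(B)$ outside an event of probability $e^{-cn}$. Every unit $v$ with $|Bv|\le\eta$ satisfies
$$\text{(a) }E_0\le L/k,\qquad\text{(b) }h^{g(U)}\rho(U)\le\rho(U/L)\quad\text{for all }U\in\mathcal U.$$

*Proof.* **Nets.** A *record* is a list of integers $1=t_0<\dots<t_s\le T_*$ together with row indices $i_1,\dots,i_s$. Let $V$ be any set of unit vectors satisfying $d_{i_l}(t_lv)\le r$ for $1\le l\le s$, and put $\lambda_l=t_l/t_{l-1}$. We claim that $V$ can be partitioned into at most $\prod_lN_l$ pieces of diameter at most $2r/(\sqrt b\,t_s)$, where
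$$N_l=e^{Cn/\log n}\ \text{ if }\lambda_l\le k,\qquad N_l=(C\lambda_l/k)^n\ \text{ if }\lambda_l>k.\tag{8}$$

To see this, take a piece from step $l-1$ and a point $v_0$ in it. Split the piece according to the integer vector nearest to $2Kt_l(v-v_0)$. Two points in the same new piece satisfy $\|t_l(v-v')\|_\infty\le1/(2K)$ and $d_{i_l}(t_l(v-v'))\le2r$. So (3) gives the diameter bound.

The integer vectors that occur have norm at most $R=Cr\lambda_l$. Their number is at most both $(2n+1)^{R^2}$ and $(C+CR/\sqrt n)^n$. This proves (8).

Within a cluster we choose records greedily: each term is the largest available resonance at most $k$ times the previous one. Every two steps then increase the frequency by a factor greater than $k$.

**Proof of (a).** If $E_0>L/k$, there is a record with $O(1)$ terms, all $\lambda_l\le k$, and $t_s>L/k$. There are $e^{o(n)}$ such records. So the vectors violating (a) lie in $e^{o(n)}$ pieces of diameter $\delta\le Crk/L=o(\sqrt n/L)$.

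Apply Lemma 8 with $T=1$ at a point $x$ of each piece. Since $L\ge\sqrt n$, we have $|y|\le1/2$ outside probability $e^{-cn}$. For such $y$, (3) and (4) give
$$\mathbb Ee^{-\pi\langle X_i,x+y\rangle^2}\le\int e^{-\pi t^2-d_i(t(x+y))^2}dt\le1-c.$$
The total probability is at most $e^{(c_0-c+o(1))n}$, with $c$ independent of $c_0$. Fix $c_0\le c/2$.

**Proof of (b).** The inequality is automatic if $g(U)=0$, and by (7) also if $U\le L$. Consider a violation with $g=g(U)\ge1$ and $T=U/L>1$.

Choose a record that ends at the largest resonance $t_s\le U$, contains every cluster endpoint up to $U$, and is greedy within clusters. It has $O(\log n)$ terms. Group the violating vectors by $U$, this record, and the full list of cluster endpoints. There are $e^{O(\log^3n)}$ groups, and the functions $\rho,\nu,g$ are fixed within each group.

Partition each group using (8). If $kt_s\le U$, then $t_s$ ends a cluster. In that case split each piece further, by the volumetric bound, into $(CU/(kt_s))^n$ pieces. In both cases we obtain at most
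$$\left(\frac{C^g}{k^g\rho(U)}\right)^n$$
pieces, of diameter $\delta\le Crk/U\le\sqrt n/U$.

Apply Lemma 8 with this $T$ at a point $x$ of each piece. Its prefactor is at most $C^n$. The event $|y|>r/(8KT)$ has probability at most $e^{-cn\log^4n}$. This is negligible, because there are only $e^{O(n\log^2n)}$ pieces. For all other $y$, (4), (5) and Lemma 7 give
$$\mathbb Ee^{-\pi T^2\langle X_i,x+y\rangle^2}\le C\big(3^g\rho(T)+e^{-r^2/16}\big)\le C^g\rho(T),$$
where we used $\rho(T)\ge1/T$. The product over the $n-1$ rows is at most $T(C^g\rho(T))^n$.

A violation means $\rho(T)<h^g\rho(U)$. So each group contributes at most $T(Ch/k)^{gn}=T(C/\log n)^{gn}$. Summing over the groups proves (b). ∎

Let $J=\max\{j:h^j\le L\}$, so that $1\le J=O(1)$.

**Lemma 10.** If $v$ satisfies (a) and (b), then every cluster satisfies
$$E_j/D_j\le L/h^{j+1}.\tag{9}$$
In particular there are at most $J$ clusters. Moreover, with $\theta=(\log n)^C\Theta_L(\eta)$,
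$$\eta\,\nu(T_*/4)(R+E_0)\le\eta R+\theta\qquad(1\le R\le\sqrt{2n}).\tag{10}$$

*Proof.* For $j=0$, (9) follows from (a). For $j\ge1$ take $U=kE_j\in\mathcal U$. Then $g(U)=j+1$ and $\rho(U)=\rho(D_j)/k$. By (b) and monotonicity,
$$\frac{h^{j+1}}k\rho(D_j)\le\rho(kE_j/L)\le\rho(D_j)\max\Big(1,\frac{LD_j}{kE_j}\Big).$$
Since $h^{j+1}>k$, this proves (9).

If $J=1$, then $\nu\equiv1$, and (10) follows from (a) and $\eta L/\sqrt n\le\Theta_L(\eta)$.

Suppose $J\ge2$. Put
$$W(U)=\max(E_0,h)\nu(U),\qquad\Pi_j=\prod_{l=1}^jL/h^l.$$
We have $\max(E_0,h)\le L/h$. So (9) gives $W(U)\le\Pi_j$ whenever $j\le J$ and at most $j$ clusters meet $[1,U]$. In particular, $W\le\Pi_J$ everywhere. We claim that
$$W(L^j)\le\Pi_j\qquad\text{if }1\le j\le J\text{ and }L^{j-1}\le T_*/4.$$

For $j=1$, (a) and (7) give $E_0\nu(L)\le L/k$. We also have $\nu(L)\le L/h^2$. This follows from (9) if at most two clusters meet $[1,L]$, and from (7) otherwise.

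For $j\ge2$ we may assume that more than $j$ clusters meet $[1,L^j]$. Then $g(L^j)\ge j$, and (b) and (7) give $\nu(L^j)\le(L/h^j)\nu(L^{j-1})$. The claim follows by induction.

Now put $T=T_*/4\le1/\eta$, and take the largest $j\le J$ with $L^{j-1}\le T$. Then $W(T)\le\Pi_j$. If $j\ge2$, we also have
$$\eta W(T)\le W(T)/T\le\Pi_{j-1}/L^{j-1}=h^{-j(j-1)/2}.$$
Since $\Pi_j=h^{-j(j-1)/2}(L/h)^j$ and $\eta L\le\sqrt n$, we obtain $\eta W(T)\le(\log n)^C\Theta_L(\eta)$ in all cases. As $R\le2h\log^4n$, (10) follows. ∎

## 4. No structure at high frequencies

Let $f(t)=\max(r,\sqrt{C_1\log t})$, where $C_1=\max(16K^2,8/c_2)$. Then $f(t)=r$ for $1\le t\le T_*$, and $f(t)/t$ is nonincreasing for $t\ge2$.

**Proposition 11.** Suppose $T_*<1/\eta$ and $c_1$ is small enough. On $\mathcal E(B)$, outside an event of probability $e^{-n}$, every unit $v$ satisfying $|Bv|\le\eta$ and (9) has
$$\min_id_i(tv)>f(t)\qquad\text{for all integers }t\in[T_*/5,1/\eta].$$

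*Proof.* **Step 1: a long gap.** By (9), there is $T_0\in\{(nL)^{3^l}:0\le l\le2J\}$ such that $[T_0,T_0^3]$ contains no resonance. Indeed, each cluster meets at most two of these intervals. All of them lie below $T_*/5=e^{\log^2n}/5$.

If the conclusion fails, let $\tau\ge T_0$ be the least integer with $d_{i_*}(\tau v)\le f(\tau)$ for some $i_*$. Then $T_0^3<\tau\le1/\eta$. Fix $(T_0,\tau,i_*)$, for which there are $O(ne^{c_1n})$ choices. Put
$$\delta=\frac{f(\tau)}{4K\tau},\qquad\delta_0=T_0^{-2},\qquad\kappa=2\sqrt{C_1c_1}.$$
Then $\eta\le\delta\le\delta_0$. Constants below do not depend on $c_1$.

Let $S$ be the open $\delta$-neighbourhood of the deterministic set of unit vectors having these parameters. Every $x\in S$ satisfies
$$|x|\le2,\qquad d_{i_*}(\tau x)\le\kappa\sqrt n,\qquad \min_i d_i(tx)\ge f(t)/2\quad(T_0\le t\le\tau).\tag{11}$$

Write $\Delta=\Delta_{\sqrt n}$ and $G_\delta(s)=\delta^{-1}e^{-\pi s^2/\delta^2}$. As in [JSS], we use an ellipsoid adapted to the matrix. The set $\{v+y:|y|^2+|By|^2/n<\delta^2\}$ lies in $S$ and has volume at least $(\delta/\sqrt n)^n/\Delta(B)$. Its points $x$ satisfy $|Bx|\le2\delta\sqrt n$. So the probability $P_*$ of failure with these parameters satisfies
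$$P_*\le C^n\delta^{-1}n^{n/2}\,\mathbb E\Big[1_{\mathcal E(B)}\Delta(B)\int_S\prod_iG_\delta(\langle X_i,x\rangle)\,dx\Big],\tag{12}$$
where the product is over the rows of $B$.

**Step 2: replacing $\delta$ by $\delta_0$.** By Fourier inversion,
$$\mathbb E[G_\delta(\langle X_i,x\rangle)\mid m,z]\le\mathbb E[G_{\delta_0}(\langle X_i,x\rangle)\mid m,z]+e_i(x),\tag{13}$$
where $e_i(x)=\int\Phi_i(tx)(e^{-\pi\delta^2t^2}-e^{-\pi\delta_0^2t^2})\,dt$. Split this integral at $T_0$ and $\tau$. By (4) and (11),
$$\mathbb Ee_i(x)\le C\delta_0^2T_0^3+2\int_{T_0}^\infty e^{-f(t)^2/4}dt+\delta^{-1}e^{-\pi\delta^2\tau^2}\le C/T_0.$$

For a set $I$ of rows of $B$, let $B_I$ be the corresponding submatrix and $\ell=n-1-|I|$. Interlacing gives $\Delta(B)\le L^\ell\Delta_L(B)\Delta(B_I)$.

Let $\bar B_I$ be the corresponding submatrix of $(m_{ij})$. Since $\|B_I-\bar B_I\|_{HS}\le Kn$, (2) shows that passing between $B_I$ and $\bar B_I$ changes $\Delta$ and $\Delta_L$ by factors of at most $C^n$. Hence
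$$1_{\mathcal E(B)}\Delta(B)\le C^n\min_I\ L^\ell\Delta(\bar B_I)1\{\Delta_L(\bar B_I)\le C^n\}.$$
The right side does not depend on the signs.

Insert this bound in (12), condition on $(m,z)$, and expand the product of (13) over the rows. In the term where the rows outside $I$ contribute $e_i$, bound the minimum by its value at $I$. Independence of the rows gives
$$P_*\le C^n\delta^{-1}n^{n/2}\sum_I\Big(\frac{CL}{T_0}\Big)^\ell\mathbb E\Big[\Delta(B_I)1\{\Delta_L(B_I)\le C^n\}\int_S\prod_{i\in I}G_{\delta_0}(\langle X_i,x\rangle)\,dx\Big].\tag{14}$$

**Step 3: a Gaussian integral.** Since $|x|\le2$ on $S$, the integral in (14) is at most
$$e^{4\pi}\det(\delta_0^2\mathrm{Id}+B_IB_I^T)^{-1/2}\mu(S).$$
Here $\mu$ is the centred Gaussian measure with covariance $(2\pi)^{-1}(\mathrm{Id}+B_I^TB_I/\delta_0^2)^{-1}$.

As $\tau\delta_0\ge3L$, the covariance of $\tau x$ under $\mu$ dominates $(\mathrm{Id}+B_I^TB_I/L^2)^{-1}$. So $\tau x$ is the sum of a Gaussian with this latter covariance and an independent vector. The density of that Gaussian is at most $\Delta_L(B_I)\le C^n$ times the standard Gaussian density.

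Tile $\mathbb R^n$ by cubes of side $1/(2K)$. By (3), the set $\{d_{i_*}\le\kappa\sqrt n\}$ meets each cube in a set of diameter at most $C\kappa\sqrt n$, and hence of volume at most $(C\kappa)^n$. The maxima of any translated standard Gaussian density over the cubes sum to at most $C^n$. Thus (11) gives $\mu(S)\le(C\kappa)^n$.

Finally, $n^{n/2}\Delta(B_I)=n^{(\ell+1)/2}\det(n\,\mathrm{Id}+B_IB_I^T)^{1/2}$. Lemma 6 and (14) therefore give
$$P_*\le\delta^{-1}\sqrt n\,(C\kappa)^n\sum_I(CL\sqrt n/T_0)^\ell\le(C\kappa)^n.$$
Choosing $c_1$, and hence $\kappa$, small enough completes the union bound. ∎

Call $B$ *good* if every unit $v$ with $|Bv|\le\eta$ satisfies (9), (10) and
$$\int_{T_*/4\le|t|\le1/(4\eta)}e^{-c_2d_i(tv)^2}dt\le1/n\qquad\text{for all }i.\tag{15}$$
If $T_*=1/\eta$, then (15) is trivial. Otherwise, the conclusion of Proposition 11 gives $d_i(tv)\ge f(|t|)/2$ on this range, which implies (15). Hence
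$$\mathbb P(\mathcal E(B),\ B\text{ is not good})\le e^{-cn}.\tag{16}$$

## 5. Proof of Theorem 1

Call a unit vector $w$ *$R$-spread* if $\sum_{|w_j|\le1/R}w_j^2\ge1/2$. Let $R(w)$ be the largest power of two for which this holds. Then $1\le R(w)\le\sqrt{2n}$.

Let $u,v$ be unit left and right singular vectors for $s_n(A)$. The hypotheses are invariant under transposition, so it suffices to bound the probability with the added condition $R(u)\le R(v)$.

Let $B_i$ be $A$ with row $i$ deleted. For a power of two $1\le R\le\sqrt{2n}$, let $\mathcal F_{i,R}$ be the event that:

- $B_i$ is good;
- some $R$-spread unit vector $w$ satisfies $|B_iw|\le\eta$;
- some unit vector $u'$ satisfies $|A^Tu'|\le\eta$ and $|u'_i|\ge1/(2R)$.

The coordinates with $|u_i|>1/(2R(u))$ carry more than half of $|u|^2$. Each of them satisfies $1/(2R)<|u_i|\le1/R$ for some dyadic $R\le R(u)\le R(v)$. For this $R$, the vector $v$ is $R$-spread. By (16),
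$$\mathbb P\big(s_n(A)\le\eta,\ \mathcal E(A),\ R(u)\le R(v)\big)\le ne^{-cn}+2\sum_RR^{-2}\sum_i\mathbb P(\mathcal F_{i,R}).\tag{17}$$

Fix $R$ and put
$$\delta=4\eta R,\qquad q=\log(8n/R^2)>1,\qquad F=1+\theta/(\eta R).$$
We will prove
$$\sum_i\mathbb P(\mathcal F_{i,R})\le C\delta Fq^{5/2}R^2.\tag{18}$$
Given this, the sum in (17) is at most
$$C\sum_R(\eta R+\theta)\log^{5/2}(8n/R^2)\le C\sqrt n\,\eta+C\theta\log^{7/2}n,$$
which proves Theorem 1.

**Two constraints on one row.** Condition on a good $B=B_i$ that admits a vector $w$ as above. Following a device of Tao and Vu, choose $w$ measurably as a function of $B$ alone. Write $X=X_i$, $d=d_i$, and
$$\Sigma=(I+R^2B^TB)^{-1},\qquad|x|_*^2=x^T\Sigma x,\qquad H_i=\operatorname{tr}\Sigma.$$
On $\mathcal F_{i,R}$ we have $X=B^Ty+y'$ with $|y|\le2R$ and $|y'|\le2\eta R$. Since $|B^Ty|_*\le|y|/R$ and $\eta R\le\sqrt2$, it follows that
$$|\langle X,w\rangle|\le\delta,\qquad|X|_*\le5.\tag{19}$$
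Let $P_i$ be the conditional probability of (19) given $B$.

We need the estimate
$$\int_{|t|\le T_*/4}e^{-d(tw)^2/\lambda}dt\le C\sqrt\lambda\,F\qquad(1\le\lambda\le\log^{3/2}n).\tag{20}$$
The region $d(tw)>r/4$ contributes at most $1$. By Lemma 7 and Lemma 10, the rest is covered by $CF$ intervals of length $R/(2K)$. On one such interval, let $t_0$ minimize $d(tw)$. Since $w$ is $R$-spread, (3) gives
$$2d(tw)\ge d((t-t_0)w)\ge\sqrt{b/2}\,|t-t_0|.$$
This proves (20).

**Case 1: $H_i\ge q/c_2$.** Fix an integrable $\chi\ge1_{[-1,1]}$ whose Fourier transform is supported in $[-1,1]$, for example a scaled Fejér kernel. Let $Y\sim N(0,\Sigma)$. By (4), Lemma 5, (15) and (20),
$$P_i\le C\,\mathbb E\big[\chi(\langle X,w\rangle/\delta)e^{-2\pi^2|X|_*^2}\big]\le C\delta\int_{|t|\le1/\delta}\mathbb Ee^{-d(tw+Y)^2}dt\le C\delta Fe^{-q}.$$
Since $ne^{-q}=R^2/8$, this case contributes at most $C\delta FR^2$ to (18).

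**Case 2: $H_i<q/c_2$.** Write $X=m+Z$, with $m=(m_{ij})_j$ and $Z=(\varepsilon_{ij}z_{ij}/2)_j$. Put $\omega=\min(1,q/|m|_*^2)$.

Assign each coordinate independently and uniformly to one of two classes, and write $Z=Z'+Z''$ accordingly. Let $\Phi'$ and $\Phi''$ be the corresponding subproducts of $\Phi_i$. Condition on everything except the signs.

If $|m|_*>10$, then (19) forces $|Z'|_*$ or $|Z''|_*$ to be at least $|m|_*/4$. Both have second moment at most $K^2H_i$, so each of these events has probability at most $C\omega$. Given the signs in one class, we apply (5) to the signs in the other. If $|m|_*\le10$, then $\omega\ge1/100$ and (5) alone suffices. By symmetry between the classes,
$$P_i\le C\delta\int_{|t|\le1/\delta}\mathbb E[\omega\Phi'(tw)]\,dt,$$
where expectations are conditional on $B$.

As in (4), $\mathbb E\Phi'(x)\le e^{-d(x)^2/2}$. Both $\omega$ and $\Phi'$ lie in $[0,1]$, so Hölder's inequality gives
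$$\mathbb E[\omega\Phi'(tw)]\le(\mathbb E\omega)^{1-1/q}e^{-d(tw)^2/(2q)}\le e\,(\mathbb E\omega+e^{-q})\,e^{-d(tw)^2/(2q)}.$$
For $|t|\le T_*/4$, use this with (20). For larger $|t|$, use $\omega\le1$ and (15). We obtain
$$P_i\le C\delta F\sqrt q\,(\mathbb E\omega+e^{-q}).\tag{21}$$

**Summing over the rows.** Let $Q=(I+R^2AA^T)^{-1}$. The Schur complement formula gives $Q_{ii}=(1+R^2|X|_*^2)^{-1}$. In Case 2, Jensen's inequality in the signs of row $i$ gives
$$R^2\,\mathbb E_\varepsilon Q_{ii}\ge\frac1{1+|m|_*^2+K^2H_i}\ge\frac{c\,\omega}q.$$
Hence $\mathbb E\omega\le CqR^2\,\mathbb E[Q_{ii}\mid B_i]$.

Since $A^TA\ge B_i^TB_i$, we have $\operatorname{tr}Q\le H_i$ for every $i$. Therefore, deterministically,
$$\sum_iQ_{ii}1\{H_i<q/c_2\}\le q/c_2.$$
Taking expectations in (21) and summing over $i$ proves (18). ∎

## 6. Proofs of the consequences

We have $n^{-j(j-1)/4}(L/\sqrt n)^j=\prod_{l\le j}L/n^{l/2}$. So the maximum defining $\Theta_L$ is attained at some $j\le2\gamma$. It follows that $\Theta_{C_0L}\le C\Theta_L$ for fixed $C_0$, and that $\Theta_L(\eta)\le\eta L/\sqrt n$ when $L\le n$.

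**Proof of Corollary 2.** By (2), independence and $(1+x^2)^{\alpha/2}\le1+|x|^\alpha$,
$$\mathbb E\Delta_{C_0L}(M+N)^\alpha\le\exp\big(\alpha n/C_0^2+n(\sqrt2/C_0)^\alpha\big).$$
For large $C_0$, Markov's inequality gives $\mathbb P(\Delta_{C_0L}(A)>e^{cn})\le e^{-\alpha cn/2}$. Apply Theorem 1 with $C_0L$ and $\gamma+1$. ∎

**Proof of Theorem 4.** Take $L=n/(\log n)^{C_2}$, with $C_2$ large enough that the $\Theta_L$ term in Theorem 1 and Corollary 2 is at most $\sqrt n\,\eta$. Put $C'=2C_2+1$. Part 1 is then Corollary 2 with $M=0$ and $\alpha=2$.

For part 2, splitting at $|a_{ij}|=\sqrt L$ gives
$$\mathbb E(1+a_{ij}^2/L^2)^{1/2}-1\le\mathbb E\min\Big(\frac{a_{ij}^2}{L^2},\frac{|a_{ij}|}L\Big)=O\Big(L^{-3/2}+\frac1{L\log^{C'}n}\Big)=o(1/n).$$
By (2), $\mathbb E\Delta_L(A)\le e^{o(n)}$. Markov's inequality and Theorem 1 finish the proof. ∎

**Proof of Theorem 3.** For $L\ge n$ we have $\Theta_L(\eta)\ge\min(1,\sqrt n\,\eta)$. So the upper bound follows from Corollary 2.

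For the lower bound we adapt the example of [JSS], choosing the corner entry by pigeonhole. Fix $j\le2\gamma$ and write
$$N=\begin{pmatrix}N'&y\\x^T&\zeta\end{pmatrix},\qquad M=\operatorname{diag}(L,\dots,L,-a).$$
With probability $1-o(1)$ we have the standard bound $\|N'\|\le3\sqrt n$. Applying $M+N$ to the vector $(-(LI+N')^{-1}y,\,1)$ then shows $s_n(M+N)\le|Z-a|$, where
$$Z=\zeta+\sum_{l\ge1}(-L)^{-l}x^T(N')^{l-1}y.$$

For a fixed matrix $H$, we have $\mathbb E(x^THy)^2\le n\|H\|^2$. By Chebyshev's inequality, with probability at least $1/2$ both of the following hold:

- for each $l<j$, the integer $x^T(N')^{l-1}y$ has absolute value at most $Cn^{l/2}$;
- the sum of the terms with $l\ge j$ has absolute value at most $C(\sqrt n/L)^j$.

On this event, $Z$ lies in a fixed union of $Cn^{j(j-1)/4}$ intervals of length $C(\sqrt n/L)^j$, all contained in $[-C,C]$. So some $|a|\le C\le L$ satisfies
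$$\mathbb P(s_n(M+N)\le\eta)\ge c\,n^{-j(j-1)/4}\min\{1,\eta(L/\sqrt n)^j\}.$$
Maximizing over $j$ completes the proof. ∎
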